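# Cutting a surface into a disk within a factor 2+ε in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cut graph of a graph embedded on a surface is a subgraph whose complement is a disk. In 2002, Erickson and Har-Peled gave an $O(\log^2 g)$-approximation for the shortest cut graph in genus $g$. They asked whether a constant factor is possible and what can be achieved in near-linear time. We give a randomized $(2+\varepsilon)$-approximation running in $O_\varepsilon(n\log n\log(g+2))$ time on every surface, orientable or not, with any number of boundary components. The same ratio is attainable deterministically in polynomial time. We also prove that the problem has no polynomial-time approximation scheme unless P = NP.

## 1. Introduction

Let $G$ be a connected graph with $n$ edges and edge lengths $w\ge0$. Let it be embedded on a closed connected surface $\Sigma$ of Euler genus $g$ so that every face is an open disk. Some vertices may be designated as *punctures*; as in [EH], these model boundary components. A *cut graph* is a subgraph $H$ that contains the punctures and for which $\Sigma\setminus H$ is an open disk. Write OPT for the minimum length of a cut graph.

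### Previous results

Erickson and Har-Peled [EH] proved that computing OPT is NP-hard. They gave an exact algorithm taking $n^{O(g+k)}$ time for $k$ punctures, and an $O(\log^2 g)$-approximation taking $O(g^2n\log n)$ time. Later work established the following.

- The problem is solvable in polynomial time when the branch points are prescribed: Erickson and Whittlesey [EW] treated one point, and Colin de Verdière [CdV] any set.
- Cohen-Addad and de Mesmay [CM] gave a $(1+\varepsilon)$-approximation in time $f(\varepsilon,g)n^3$, which is polynomial for fixed genus.
- Cohen-Addad, Colin de Verdière, Marx and de Mesmay [CCMM] proved W[1]-hardness in $g$, and an $n^{\Omega(g/\log g)}$ lower bound for exact algorithms under the Exponential Time Hypothesis.

To our knowledge, $O(\log^2 g)$ has remained the best published polynomial-time ratio for unrestricted genus.

Erickson and Har-Peled asked for an $O(1)$-approximation, "like the minimum spanning tree approximation of Steiner trees". They also asked how well one can do in near-linear time, and conjectured that an approximately minimum cut graph can be found in $O(gn\log n)$ time. The existence of a constant-factor approximation, and of a PTAS, is posed again in [CM].

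### New results

**Theorem 1.** For every $\varepsilon>0$, a randomized algorithm computes a cut graph of expected length at most $(2+\varepsilon)\mathrm{OPT}$ in expected time $O_\varepsilon(n\log n\log(g+2))$. For the ratio $4+\varepsilon$, the hidden constant is polynomial in $1/\varepsilon$.

The hidden constant does not depend on the genus or on the number of punctures. By Markov's inequality, the best of $O(\varepsilon^{-1}\log(1/\eta))$ runs with parameter $\varepsilon/2$ achieves the stated ratio with probability $1-\eta$.

**Theorem 2.** For every fixed $\varepsilon>0$, a deterministic polynomial-time local search computes a cut graph of length at most $(2+\varepsilon)\mathrm{OPT}$.

**Theorem 3.** It is NP-hard to approximate the shortest cut graph within a factor $1.001$, even on closed orientable surfaces with unit edge lengths and no punctures.

### Method and credit

The basic move is to cut the current disk along a path and reglue the pieces elsewhere. It appears in [EH, Lemma 4.1], where it is used to describe optimal solutions. We show that any cut graph that this move cannot improve is a 4-approximation, and that larger moves bring the ratio down to $2+\varepsilon$.

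The reason is topological. Every cycle of one cut graph meets every other cut graph. Hence the current solution and an optimal solution both fall apart into trees when their common vertices are removed. Those vertices act like the terminals of a Steiner tree problem, although the algorithm never knows them. To reach near-linear time, we sample many moves at once and evaluate them together, using one shortest-path computation and one dynamic tree.

The use of matroids in relative homology comes from [EW, CdV]. The factor 4 has an analogue for path swaps in Steiner trees [G+, GMP]. Our tree decomposition adapts the level shifting of Borchers and Du [BD] and the random choice of children in [BGRS].

## 2. Preliminaries

All chains and homology groups have coefficients in $\mathbb F_2$. A connected subgraph $K$ is *cellular* if all its faces are disks. We use two standard facts.

**(F1)** A connected subgraph $K$ is cellular if and only if $H_1(K)\to H_1(\Sigma)$ is onto. Its complement is a single disk if and only if this map is bijective.

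Indeed, by the exact sequence of the pair and Lefschetz duality, the cokernel is $H^1(\Sigma\setminus K)$, and the dimension of the kernel is one less than the number of faces.

**(F2)** A closed walk that is not null-homologous shares a vertex with every cut graph. Otherwise it would lie in a disk.

Cut graphs are connected. From a cellular subgraph containing the punctures, one can *extract* a cut graph in linear time by deleting the edges of a spanning tree of its dual.

### A starting solution

**Lemma 4.** A cut graph of length at most $(4g+3)\mathrm{OPT}$ can be computed in $O(n\log n)$ time.

*Proof.* Let $O$ be an optimal cut graph, and first suppose $g\ge1$. Fix a vertex $v$ and a shortest-path tree rooted at $v$. Each edge $e=ab$ defines a loop that follows the tree from $v$ to $a$, crosses $e$, and returns along the tree. Its length is $\ell(e)=d(v,a)+w(e)+d(b,v)$. A minimum-weight homology basis among these loops can be found by a maximum spanning tree computation in the dual [Ep, EW]. The union $K_v$ of these $g$ loops is cellular and is computed in $O(n\log n)$ time.

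The loops defined by edges of $O$ span $H_1(\Sigma)$, and each has length at most $2d(v,O)+2\mathrm{OPT}$. The same bound therefore holds for every loop of the minimum basis. So
$$w(K_v)\le 2g\,(d(v,O)+\mathrm{OPT}).$$

Take any basis loop, defined by $e=ab$. By (F2) it contains a vertex $x$ of $O$, say on the tree path to $a$. Then
$$d(a,O)\le d(v,a)-d(v,x)\le \ell(e)/2-d(v,O)\le\mathrm{OPT}.$$
Thus the shorter of $K_a$ and $K_b$, call it $K$, has length at most $4g\,\mathrm{OPT}$.

If there are punctures, add a 2-approximate Steiner tree on them [Me], which has length at most $2\mathrm{OPT}$. Join it to $K$ by a shortest path. This path has length at most OPT because both subgraphs meet $O$. Finally, extract a cut graph. If $g=0$, the Steiner tree alone, or a single vertex, suffices. ∎

### Normalization

After applying Lemma 4, we make two changes to the instance.

First, at each puncture, insert into an incident face a small handle carrying two zero-length loops based at the puncture. The face remains a disk. Each new loop is crossed once by a closed curve that otherwise avoids the graph, so every cut graph contains both loops. By (F1), deleting the loops gives exactly the cut graphs of the original instance. We may therefore forget the punctures.

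Second, replace every vertex of degree greater than three by a small embedded tree of zero-length edges, so that all degrees are at most three.

Both changes preserve OPT and keep the size $O(n)$. Solutions transfer in either direction in linear time without getting longer. An unpunctured sphere is trivial, so in Sections 3–6 we assume that **there are no punctures, $\Sigma$ is not a sphere, and $G$ has maximum degree three**. We also *prune* every cut graph by repeatedly deleting vertices of degree one. The letter $g$ still denotes the original genus, and enters only through Lemma 4.

## 3. Blocks, chords and repairs

Fix a pruned cut graph $H$. Cutting along $H$ produces a closed disk $D$ containing a plane graph $G_H$, together with a gluing map $\varphi:D\to\Sigma$. Each edge of $H$ appears twice on $\partial D$.

**Chords.** A *chord* $\alpha$ is a walk in $G_H$ between two vertices of $\partial D$. It may use boundary edges. Its *feet* are the images in $H$ of its endpoints. Its *shadow* $[\alpha]$ is the 1-chain of $H$ obtained by applying $\varphi$ to a boundary arc between its endpoints. The two possible arcs give the same chain, because $\partial D$ covers each edge twice. Since $D$ is a disk,
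$$\varphi(\alpha)+[\alpha]\ \text{ is a null-homologous cycle.}\tag{1}$$
The length of a set of chords is the sum of their lengths.

**Blocks.** A *block* $R$ is an open connected subset of $H$ that is a union of open edges and vertices and contains no cycle. In particular, if $R$ contains a vertex, it contains all edges of $H$ at that vertex. An *end* of $R$ is a half-edge of $R$ attached to a vertex outside $R$. Different ends may attach to the same vertex. The number of ends is two more than the number of degree-three vertices in $R$. A *$q$-block* is a block with at most $q+1$ ends.

Let $U_R$ be the space of edge subsets of $R$ that have even degree at every vertex of $R$. Suppose $R$ has $r+1$ ends. An element of $U_R$ is determined by the ends it uses, which may form any set of even size. Hence $\dim U_R=r$.

The preimage of $R$ in $\partial D$ consists of $r+1$ open arcs, called its *sides*. They map to the paths between cyclically consecutive ends of the embedded tree $R$. These paths span $U_R$, and the only relation among them is that their sum is zero.

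**Repairs.** A *family* always means a set $\mathcal S$ of pairwise disjoint blocks. Put $U_{\mathcal S}=\bigoplus_{R\in\mathcal S}U_R$. A chord is *admissible* for $\mathcal S$ if its feet lie outside all blocks of $\mathcal S$. Its shadow then restricts to an element of $U_{\mathcal S}$. A set of admissible chords *repairs* $\mathcal S$ if these restrictions span $U_{\mathcal S}$.

For example, a 1-block is a path through vertices of degree two. An admissible chord repairs it exactly when the endpoints of the chord separate its two sides on $\partial D$. This is the cut-and-reglue move.

**Lemma 5.** If $A$ repairs $\mathcal S$, then $K=(H\setminus\bigcup\mathcal S)\cup\varphi(A)$ is connected and cellular. Hence it contains a cut graph of length at most $w(H)-w(\mathcal S)+w(A)$.

*Proof.* Let $H_0=H\setminus\bigcup\mathcal S$. This subgraph is nonempty, since all ends attach to it. Let $z$ be a chain of $H$ whose boundary lies in $V(H_0)$. Its restriction to $\mathcal S$ belongs to $U_{\mathcal S}$. Therefore
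$$z=z_0+\sum_{\alpha\in A'}[\alpha]$$
for some $A'\subseteq A$ and some chain $z_0$ of $H_0$. By (1), the chain $z'=z_0+\sum_{\alpha\in A'}\varphi(\alpha)$ of $K$ has the same boundary as $z$, and $z+z'$ is null-homologous.

Taking $z$ to be a path shows that any two vertices of $H_0$ are connected in $K$. All chords attach to $H_0$, so $K$ is connected. Taking $z$ to be a cycle shows that $H_1(K)\to H_1(\Sigma)$ is onto. Now apply (F1). ∎

### The cost of a repair

Fix a family $\mathcal D$ and a finite set $A$ of chords that repairs it. For $\mathcal S\subseteq\mathcal D$, $R\in\mathcal D\setminus\mathcal S$ and $\theta\ge0$, define:

- $c(\mathcal S)$, the minimum length of a subset of $A$ that repairs $\mathcal S$;
- $L_\theta$, the span of the shadows of the chords of $A$ of length at most $\theta$;
- $d_\theta(\mathcal S)$, the codimension in $U_{\mathcal S}$ of the restriction $L_\theta|_{\mathcal S}$;
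- $m_\theta(R\mid\mathcal S)=d_\theta(\mathcal S+R)-d_\theta(\mathcal S)$, where $\mathcal S+R$ means $\mathcal S\cup\{R\}$.

**Lemma 6.**

(a) $c(\mathcal S)=\int_0^\infty d_\theta(\mathcal S)\,d\theta$.

(b) The number $m_\theta(R\mid\mathcal S)$ is an integer between $0$ and $\dim U_R$. It is nonincreasing in $\theta$ and nondecreasing in $\mathcal S$.

*Proof.* A cheapest repair is given by a minimum-weight basis of $U_{\mathcal S}$. The greedy basis contains exactly $d_\theta(\mathcal S)$ chords longer than $\theta$, which gives (a).

Apply rank–nullity to the projection $L_\theta|_{\mathcal S+R}\to L_\theta|_{\mathcal S}$. It shows that $m_\theta(R\mid\mathcal S)$ is the codimension in $U_R$ of
$$\{z|_R:\ z\in L_\theta,\ z|_{\mathcal S}=0\}.$$
This subspace grows with $\theta$ and shrinks as $\mathcal S$ grows, which gives (b). ∎

## 4. The exchange theorem

Fix an integer $h\ge1$ and put
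$$q=2^{h-1},\qquad \beta=1-\frac{1-2^{-h}}{h}.$$
Then $\beta\ge1/2$, with equality for $h=1$, and $\beta\to1$ as $h\to\infty$.

**Theorem 7.** For every pruned cut graph $H$, there are a family $\mathcal B$ of $q$-blocks, a set $A^*$ of chords admissible for $\mathcal B$, and prices $\pi(R)\ge0$ for $R\in\mathcal B$, such that:

1. $w(\mathcal B)\ge\beta\,w(H)$;
2. $\sum_{R\in\mathcal B}\pi(R)\le2\mathrm{OPT}$;
3. every $\mathcal S\subseteq\mathcal B$ is repaired by a subset of $A^*$ of length at most $\sum_{R\in\mathcal S}\pi(R)$.

*Proof.* Let $O$ be a pruned optimal cut graph, and let $X=V(H)\cap V(O)$. By (F1) and (F2), every cycle of $H$ or of $O$ meets $X$. Hence removing the points of $X$ splits $H$ into blocks of $H$, and splits $O$ into blocks of $O$.

*The chords.* For each component $T$ of $O\setminus X$, take the paths between its cyclically consecutive ends. They span $U_T$ and use each edge of $T$ twice. The component $T$ is either disjoint from $H$ or is a single edge of $H$. So each of these paths lifts to a chord of $D$ with feet in $X$. Let $A^*$ be the set of all these chords. Then $w(A^*)\le2\mathrm{OPT}$.

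We claim that
$$\text{every chain } z \text{ of } H \text{ with } \partial z\subseteq X \text{ is a sum of shadows of chords of } A^*.\tag{2}$$
Since $O$ is connected and contains $X$, it has a chain $y$ with $\partial y=\partial z$. By (F1), we may add a cycle of $O$ to $y$ so that $y+z$ is null-homologous. As $\partial y\subseteq X$, we have $y=\sum_{\alpha\in A'}\varphi(\alpha)$ for some $A'\subseteq A^*$. By (1), $z+\sum_{\alpha\in A'}[\alpha]$ is a null-homologous cycle in $H$. It is zero by (F1), which proves (2).

*The blocks.* Root each component of $H\setminus X$ at one of its ends, and direct its edges away from the root. The *level* of a degree-three vertex of the component is the number of degree-three vertices of the component strictly above it. Make the following independent random choices.

- Choose $j\in\{0,\dots,h-1\}$ uniformly, and *select* the degree-three vertices whose level is congruent to $j$ modulo $h$.
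- Let each degree-three vertex *prefer* one of its two outgoing edges uniformly. A degree-two vertex prefers its only outgoing edge.

From each selected vertex, follow preferred edges until $X$ is reached. Let $Y$ be the subgraph consisting of $X$ and all these paths, and let $\mathcal B$ be the set of components of $H\setminus Y$.

A member of $\mathcal B$ contains no selected vertex. Its degree-three vertices therefore form a binary tree with at most $h-1$ levels, and there are at most $q-1$ of them. So it is a $q$-block.

Consider an edge $e$, and let $u$ be the lowest degree-three vertex above it in its component. If there is none, then $e\notin Y$. Otherwise put $s=1+((\operatorname{level}(u)-j)\bmod h)$, which is uniform in $\{1,\dots,h\}$. For $e$ to lie in $Y$, there must be a selected vertex above $e$. Moreover, the $s$ degree-three vertices from the lowest such vertex down to $u$ must all prefer the direction of $e$. Hence
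$$\Pr[e\in Y]\le\frac1h\sum_{s=1}^h2^{-s}=1-\beta.$$
Fix an outcome with $w(Y)\le(1-\beta)w(H)$. This gives property 1.

*The prices.* The chords of $A^*$ are admissible for $\mathcal B$, since $X\subseteq Y$. Any $z\in U_{\mathcal B}$ has its boundary in $V(Y)$, and every vertex of $Y$ is joined to $X$ within $Y$. Adding such paths extends $z$ to a chain with boundary in $X$, without changing it on $\mathcal B$. By (2), $A^*$ repairs $\mathcal B$.

Let $c$ be the cost function for $A^*$. Order $\mathcal B$ as $R_1,R_2,\dots$ and set
$$\pi(R_i)=c(\{R_1,\dots,R_i\})-c(\{R_1,\dots,R_{i-1}\}).$$
These prices sum to $c(\mathcal B)\le2\mathrm{OPT}$. By Lemma 6, the marginal cost $c(\mathcal S+R)-c(\mathcal S)$ is nonnegative and nondecreasing in $\mathcal S$. So the prices are nonnegative. If we build any subfamily in the given order, adding $R_i$ costs at most $\pi(R_i)$. This proves properties 2 and 3. ∎

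**Corollary 8.** If no $q$-block of $H$ has a repair shorter than the block itself, then $w(H)\le(2/\beta)\mathrm{OPT}$. In particular, if no single cut-and-reglue move improves $H$, then $w(H)\le4\,\mathrm{OPT}$.

*Proof.* Property 3 gives $w(R)\le\pi(R)$ for all $R\in\mathcal B$. Sum over $\mathcal B$. ∎

## 5. Computing repairs

**Lemma 9.** For every nonempty family $\mathcal D$ of $q$-blocks, there is a finite set $A_{\mathcal D}$ of chords that repairs $\mathcal D$ and has the following properties.

(a) If a chord is admissible for $\mathcal D$ and has length at most $\theta$, then its shadow is a sum of shadows of chords of $A_{\mathcal D}$, each of length at most $\theta$.

(b) Let $c$ be the cost function for $A_{\mathcal D}$. After $O(n+q|\mathcal D|\log n)$ preprocessing time, we can maintain an initially empty subfamily $\mathcal J\subseteq\mathcal D$. Evaluating $c(\mathcal J+R)$ and adding $R$ to $\mathcal J$ each take $O(q\log n)$ time. The union of the chords in a cheapest repair of $\mathcal J$ can be output in $O(n)$ time.

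*Proof.* Call a vertex of $\partial D$ a *source* if its image lies outside all blocks of $\mathcal D$. Add a root outside $D$, and join it to every source by a zero-length spoke. This gives a plane graph $G^+$. Compute a shortest-path tree from the root that contains all the spokes. In a planar graph this takes $O(n)$ time [HKRS].

For a vertex $a$ of $G_H$, let $s(a)$ be the source above it in the tree. Each non-tree edge $e=ab$ defines a chord $\alpha_e$: follow the tree from $s(a)$ to $a$, cross $e$, and follow the tree to $s(b)$. Let $A_{\mathcal D}$ consist of these chords.

(a) Let $\alpha$ be a walk between sources, of length at most $\theta$. Each non-tree edge $e$ of $\alpha$ satisfies $w(\alpha_e)\le\theta$, because tree paths are shortest paths to the set of sources. Along $\alpha$, the value of $s(\cdot)$ changes only across non-tree edges. Shadows depend only on endpoints and add under concatenation. Hence $[\alpha]=\sum[\alpha_e]$, summed with multiplicity over the non-tree edges of $\alpha$.

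The closure of every side is an admissible chord, and the sides span $U_{\mathcal D}$. So (a) also shows that $A_{\mathcal D}$ repairs $\mathcal D$.

(b) The duals of the non-tree edges form a spanning tree $\mathcal T$ of the dual of $G^+$. Give the dual of $e$ the weight $w(\alpha_e)$.

Each side of a block of $\mathcal D$ is an arc between consecutive sources. It therefore borders its own face outside $D$, and we identify the side with this node of $\mathcal T$. By cycle–cut duality, the endpoints of $\alpha_e$ separate two sides on $\partial D$ if and only if the dual of $e$ lies on the path between them in $\mathcal T$.

Let $R$ have sides $\sigma_0,\dots,\sigma_r$. Write elements of $U_R$ as $\sum x_i\varphi(\sigma_i)$, and use $x_0+x_i$ for $1\le i\le r$ as coordinates. The $i$th coordinate of $[\alpha_e]|_R$ is 1 exactly when the endpoints of $\alpha_e$ separate $\sigma_0$ from $\sigma_i$. Introduce a new *glue edge* $\sigma_0\sigma_i$ for each coordinate, and let $E_{\mathcal J}$ be the set of glue edges of the blocks in $\mathcal J$.

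The matrix of the restricted shadows is now the fundamental-cycle matrix of $E_{\mathcal J}$ with respect to $\mathcal T$. By the standard representation of a graphic matroid, a set $B$ of edges of $\mathcal T$ gives a basis of $U_{\mathcal J}$ if and only if $\mathcal T-B+E_{\mathcal J}$ is a spanning tree. A cheapest repair therefore consists of the edges omitted by a maximum spanning tree of $\mathcal T+E_{\mathcal J}$, where glue edges have infinite weight.

We first compress $\mathcal T$ in linear time. Repeatedly delete leaves that are not sides. Then replace each maximal path whose interior nodes have degree two and are not sides by its lightest edge. This discards only zero columns and duplicate columns of no smaller weight, and leaves $O(q|\mathcal D|)$ nodes.

Maintain the maximum spanning tree with dynamic trees [ST]. To add $R$, insert its at most $q$ glue edges one at a time, each time evicting the lightest edge on the resulting cycle. To evaluate $c(\mathcal J+R)$, do the same and then undo it. To output the union of the chosen chords, walk up the shortest-path tree from the evicted edges, stopping at vertices already visited. ∎

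**Proof of Theorem 2.** Start with the cut graph of Lemma 4. A $q$-block is determined by its ends, so all $q$-blocks can be listed in time $n^{O(q)}$. For each block $R$, compute a cheapest repair by Lemma 9 with $\mathcal D=\{R\}$. Apply Lemma 5 to the block with the largest saving, and repeat. Stop if no saving is positive.

Let $W$ be the current length, and suppose $W>(2/\beta)\mathrm{OPT}$. Since $|\mathcal B|\le n$, Theorem 7 shows that the best saving is at least $(\beta W-2\mathrm{OPT})/n$. Each step therefore multiplies $W-(2/\beta)\mathrm{OPT}$ by at most $1-\beta/n$. After $O(n\log((g+2)/\varepsilon))$ steps, this excess is at most $(\varepsilon/2)\mathrm{OPT}$. Choose $h$ so that $2/\beta\le2+\varepsilon/2$. ∎

## 6. The near-linear algorithm

Keep $h,q,\beta$ as above, and fix $0<\delta\le1/16$. The algorithm proceeds in rounds. Let $H$ be the current pruned cut graph, and let $W=w(H)$. If $W=0$, there is nothing to do. Otherwise put $\Lambda=1+\lceil\log_2(n/\delta)\rceil$. The *scales* are the numbers $t=2^{-i}W$ for $0\le i<\Lambda$.

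### Candidates at scale $t$

Let $\tau=\delta t/(q+1)$. *Mark* all degree-three vertices of $H$ and their neighbours in $H$. If $H$ is a cycle, mark one arbitrary vertex instead. Then walk along each path between consecutive marks. Whenever an edge brings the length walked since the last mark to at least $\tau$, mark both endpoints of that edge.

Call the resulting paths between consecutive marks *atoms*. They have two properties:

- An atom with more than one edge has length less than $\tau$.
- A path of length $\ell$ through degree-two vertices contains $O(1+\ell/\tau)$ marks.

A *candidate* is a $q$-block of length in $[t/2,2t]$ whose ends all attach to marked vertices. It consists of at most $2q-1$ paths through degree-two vertices, and hence of $O(q/\delta)$ atoms.

Since $H$ has maximum degree three, there is a constant $F=2^{O(q/\delta)}$ such that **each vertex or edge lies in at most $F$ candidates, and each candidate meets at most $F$ others**. The candidates, stored as lists of atoms and marks, can be listed along with their intersections in time $O_{q,\delta}(n)$. When $q=1$, candidates are paths through degree-two vertices. We may then take $F=O(\delta^{-2})$, and the listing time is $n\,\mathrm{poly}(1/\delta)$.

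**Lemma 10.** Every $q$-block $R$ with $t\le w(R)<2t$ contains a candidate $R'$ such that $w(R')\ge w(R)-\delta t$ and restriction $U_R\to U_{R'}$ is an isomorphism.

*Proof.* At each end that attaches to an unmarked vertex, retract $R$ to the first mark, removing that mark too. This removes part of an atom with more than one edge, so it removes length less than $\tau$. No degree-three vertex is removed, since its neighbours are marked. If $R$ is a path, a nonempty path remains, because $w(R)>2\tau$. Thus $R'$ is the same tree with shortened ends, and the total loss is at most $(q+1)\tau=\delta t$. ∎

### One round

Put $p=\delta/(4F(2q+1))$.

1. Choose a scale $t$ uniformly at random, and list its candidates.
2. Sample each candidate independently with probability $p$. Let $\mathcal D$ consist of the sampled candidates that meet no other sampled candidate. If $\mathcal D$ is empty, end the round.
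3. Set up Lemma 9, with $\mathcal J=\varnothing$. Consider each $R\in\mathcal D$ in turn, and add it to $\mathcal J$ if
$$c(\mathcal J+R)-c(\mathcal J)\le w(R)-\delta t.$$
4. Replace $\mathcal J$ by its cheapest repair, and extract a pruned cut graph.

By Lemma 5, the round shortens $H$ by at least $\delta t|\mathcal J|$. The next lemma shows that many blocks are accepted whenever many could be repaired profitably.

**Lemma 11.** Let $\mathcal G$ be a family of candidates at scale $t$. Suppose every $\mathcal S\subseteq\mathcal G$ has a repair of length at most $w(\mathcal S)-2\delta t|\mathcal S|$ whose chords are admissible for all of $\mathcal G$. Then, conditional on choosing scale $t$,
$$\mathbb E|\mathcal J|\ge\frac{\delta p}{4(q+1)}\,|\mathcal G|.$$

*Proof.* Condition on the set $\mathcal S$ of sampled members of $\mathcal G$. Fix a repair $A$ of $\mathcal S$ as in the hypothesis. By passing to a basis, we may assume $|A|\le q|\mathcal S|$.

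Let $x=|\mathcal S\setminus\mathcal D|$, and let $y$ be the number of chords of $A$ that are not admissible for $\mathcal D$. Members of $\mathcal G$ are pairwise disjoint and contain no foot of a chord of $A$. So only candidates outside $\mathcal G$ can cause a contribution to $x$ or $y$, and these are sampled independently of $\mathcal S$. A union bound gives
$$\mathbb E[x+y\mid\mathcal S]\le Fp|\mathcal S|+2Fp\,q|\mathcal S|=\frac\delta4|\mathcal S|.\tag{3}$$

Now fix the entire sample. Let $\mathcal J$ be the final accepted family, and let $\mathcal S_0=(\mathcal S\cap\mathcal D)\setminus\mathcal J$ be the set of rejected members of $\mathcal S$. With $d_\theta$ and $m_\theta$ defined for $A_{\mathcal D}$, we bound
$$I=\int_0^{2t}d_\theta(\mathcal J\cup\mathcal S_0)\,d\theta$$
from both sides. If $\mathcal D$ is empty, read $I=0$.

*Lower bound.* Let $R\in\mathcal S_0$, and let $\mathcal J_R\subseteq\mathcal J$ be the accepted family at the moment $R$ was rejected. We claim that
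$$\int_0^{2t}m_\theta(R\mid\mathcal J_R)\,d\theta\ge w(R)-\delta t.$$
The integrand is a nonincreasing nonnegative integer. If it vanishes at $\theta=2t$, the integral equals the full marginal cost of $R$, and the claim follows from the rejection. Otherwise the integrand is at least 1 throughout, and the integral is at least $2t\ge w(R)$.

Add the members of $\mathcal S_0$ to $\mathcal J$ one at a time. Since $m_\theta$ is nondecreasing in the family,
$$I\ge\sum_{R\in\mathcal S_0}(w(R)-\delta t)\ge w(\mathcal S)-\delta t|\mathcal S|-2t(x+|\mathcal J|).$$
The last step uses $|\mathcal S\setminus\mathcal S_0|\le x+|\mathcal J|$ and $w(R)\le2t$.

*Upper bound.* The shadows of the chords of $A$, restricted to $\mathcal S_0$, span $U_{\mathcal S_0}$. By Lemma 9(a), each chord of $A$ that is admissible for $\mathcal D$ and has length at most $\theta$ has its shadow in $L_\theta$. Together with Lemma 6(b), this gives
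$$d_\theta(\mathcal J\cup\mathcal S_0)\le q|\mathcal J|+d_\theta(\mathcal S_0)\le q|\mathcal J|+y+\#\{\alpha\in A:w(\alpha)>\theta\}.$$
Integrating,
$$I\le2t(q|\mathcal J|+y)+w(\mathcal S)-2\delta t|\mathcal S|.$$

Comparing the two bounds yields
$$\frac\delta2|\mathcal S|\le x+y+(q+1)|\mathcal J|.$$
Take expectations, and use (3) and $\mathbb E|\mathcal S|=p|\mathcal G|$. ∎

### Proof of Theorem 1

*Progress in one round.* Take $\mathcal B$ and $\pi$ from Theorem 7. Then
$$\sum_{R\in\mathcal B}(w(R)-\pi(R))\ge\beta W-2\mathrm{OPT}.\tag{4}$$
Say that $R$ has scale $t$ if $t\le w(R)<2t$. Call such a block *good* if $w(R)-\pi(R)\ge3\delta t$.

Let $\mathcal G_t$ be the family obtained by applying Lemma 10 to the good blocks of scale $t$. A repair of a family also repairs its trimmed version, and each good block satisfies $\pi(R)\le w(R')-2\delta t$. By Theorem 7, $\mathcal G_t$ therefore satisfies the hypothesis of Lemma 11.

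The terms of (4) are of three kinds.

- Blocks with no scale have length below $\delta W/n$, and together contribute at most $\delta W$.
- Blocks that have a scale but are not good together contribute at most $3\delta W$.
- Each good block of scale $t$ contributes at most $2t$.

Hence
$$2\sum_t t\,|\mathcal G_t|\ge(\beta-4\delta)W-2\mathrm{OPT}.$$
Put
$$\kappa=\frac{\delta^2p}{4(q+1)},\qquad\rho=\frac2{\beta-4\delta},\qquad\lambda=\frac{\kappa(\beta-4\delta)}{2\Lambda}.$$
By Lemma 11, the expected decrease in length in one round is at least
$$\frac\kappa\Lambda\sum_t t\,|\mathcal G_t|\ge\lambda\,(W-\rho\,\mathrm{OPT}).$$

*Approximation ratio.* Start from Lemma 4, and let $W_i$ be the length after $i$ rounds. The preceding bound gives
$$\mathbb E W_i-\rho\,\mathrm{OPT}\le(1-\lambda)^i(4g+3)\mathrm{OPT}.$$
Run $\lceil\lambda^{-1}\ln((4g+3)/\delta)\rceil=O_{q,\delta}(\log n\log(g+2))$ rounds. The expected final length is then at most $(\rho+\delta)\mathrm{OPT}$.

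For suitable $h=O(1/\varepsilon)$ and $\delta=\Theta(\varepsilon)$, we have $\rho+\delta\le2+\varepsilon$. For $h=1$ and suitable $\delta=\Theta(\varepsilon)$, we have $\rho+\delta\le4+\varepsilon$.

*Running time.* A round takes time $O_{q,\delta}(n+|\mathcal D|\log n)$. At scale $t$ there are at most $2FW/t$ candidates, since each has length at least $t/2$ and each edge lies in at most $F$ of them. Also $\sum_tW/t<2^\Lambda\le4n/\delta$. Averaging over the scale gives
$$\mathbb E|\mathcal D|\le\frac{8Fn}{\delta\Lambda}.$$
Since $\Lambda\ge\log_2n$, a round takes expected time $O_{q,\delta}(n)$. The total is $O_\varepsilon(n\log n\log(g+2))$. When $h=1$, all the constants are polynomial in $1/\delta$. ∎

## 7. Hardness of approximation

We reduce from minimum vertex cover in cubic graphs. This problem is APX-hard [AK], and it is NP-hard to approximate within any factor smaller than $100/99$ [CC]. Components can be treated separately, so let $Q$ be a connected cubic graph with $N$ vertices and vertex cover number $\nu$. Counting edges gives $\nu\ge N/2$.

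**Construction.** All edges below have length one.

1. For each $v\in V(Q)$, take an oriented sphere with two vertices $v,v'$ joined by three edges. Assign its three faces to the three edges of $Q$ at $v$.
2. For each edge $uv$ of $Q$, join the two assigned faces by a tube, respecting orientations. They become one annulus. Draw disjoint edges $uv'$ and $u'v$ across the annulus, cutting it into two quadrilaterals.
3. At every $v'$, insert a handle carrying two loops, as in Section 2.

After step 2 there are $2N$ vertices, $6N$ edges and $3N$ faces, so the Euler genus is $N+2$. The final graph $G$ is therefore cellularly embedded on a closed orientable surface of Euler genus $g=3N+2$.

**Lemma 12.** For every cut graph $H$ of $G$, the set $C=V(H)\cap V(Q)$ is a vertex cover of $Q$, and $|E(H)|=4N+1+|C|$. Moreover, $\mathrm{OPT}=4N+1+\nu$.

*Proof.* As in Section 2, $H$ contains all the loops, and hence every $v'$. Euler's formula gives
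$$|E(H)|=|V(H)|+g-1=4N+1+|C|.$$

For an edge $uv$ of $Q$, the core circle of its annulus meets $G$ only in the edges $uv'$ and $u'v$. This circle does not bound a disk: either it is nonseparating, or there is a handle on each side of it. It therefore cannot lie in the disk $\Sigma\setminus H$. So $H$ contains $uv'$ or $u'v$, and $C$ contains $u$ or $v$.

Conversely, let $C_0$ be a minimum vertex cover. Each $v\in V(Q)$ is surrounded by six distinct faces of $G$, each of which meets $v$ in one corner. Since $V(Q)\setminus C_0$ is independent, no face meets two of its vertices. Deleting such a vertex merges its six faces into one disk. Deleting all of them leaves a cellular subgraph, and a cut graph extracted from it has at most $4N+1+\nu$ edges. ∎

**Proof of Theorem 3.** By Lemma 12, a cut graph of length at most $1.001\,\mathrm{OPT}$ yields a vertex cover of size at most
$$\nu+0.001\,(4N+1+\nu)\le1.01\,\nu,$$
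because $4N\le8\nu$ and $1\le\nu$. Since $1.01<100/99$, finding such a cut graph is NP-hard. ∎

The same bound holds for weighted simplicial triangulations. Refine the embedding to a triangulation, divide the length of each old edge among its pieces, and give every other edge a prohibitively large length.

## 8. Remaining questions

Unless P = NP, the best polynomial-time ratio for the shortest cut graph lies between $1.001$ and $2+\varepsilon$. We do not know whether a ratio below 2 is possible, as it is for Steiner trees. The constant in Theorem 1 is doubly exponential in $1/\varepsilon$ for the ratio $2+\varepsilon$. It would be useful to reduce it, and to derandomize the near-linear algorithm.
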